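\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{Maximum weight independent sets in sparse graphs:\\ a dichotomy for induced subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\OO$ consist of the planar subcubic graphs that have pairwise disjoint triangles and can be drawn with the centres of all induced claws on the outer face. We prove that, for every $H\in\OO$, the maximum weight independent set problem is polynomial-time solvable for graphs of bounded degree with no induced subdivision of $H$. The same holds for graphs without large blocks. We also prove that the problem is not polynomial-time solvable on $\OO$ itself unless FPT${}={}$W[1]. This classifies all classes of bounded degree defined by forbidden induced subdivisions.
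\end{abstract}

\section{Introduction}

A set of pairwise non-adjacent vertices of a graph is called {\it independent}. Given a graph with non-negative integer weights on its vertices, the maximum weight independent set problem (MWIS) asks for an independent set of largest total weight. Even the unweighted problem is NP-hard for planar graphs that are {\it subcubic}, that is, of degree at most 3 \cite{GJ}. It stays hard when all edges are subdivided many times. Hence forbidding finitely many induced subgraphs can help only if one of them is a disjoint union of paths and tripods \cite{Alekseev}. Here a {\it tripod} is a subdivision of the claw $K_{1,3}$.

For graphs of bounded degree this condition is also sufficient, as was shown by Abrishami, Chudnovsky, Dibek and Rz\k{a}\.zewski \cite{ACDR}. The degree bound was later relaxed to the absence of a fixed biclique $K_{s,s}$, first as a subgraph \cite{ACDPR} and recently as an induced subgraph \cite{CR}. With no extra assumption, a quasi-polynomial algorithm is known \cite{GLMPPR}.

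Much less is known for infinite sets of forbidden graphs. The most natural such set consists of all subdivisions of a graph $H$. If $H$ is a cycle and the degree is bounded, then the tree-width is bounded \cite{BT}. By a theorem of Korhonen \cite{Korhonen}, the same is true whenever subdivisions of a wall and their line graphs are all excluded. However, once $H$ contains an induced claw, all line graphs are allowed and the tree-width is unbounded.

The first examples of this kind beyond tripods are the {\it apples}. For $p\ge4$, let $A_{p,\ell}$ be a chordless cycle of length $p$ with a pendant path on $\ell$ further vertices, called the {\it stem}. A graph has no induced subdivision of $A_{p,\ell}$ exactly when it is $(A_{p,\ell},A_{p+1,\ell},\ldots)$-free. Lozin, Milani\v{c} and Purcell \cite{LMP} solved the case $\ell=1$ for bounded degree. Harutyunyan, Lampis, Lozin and Monnot \cite{HLLM} solved the unweighted case $\ell=2$ for subcubic graphs. The later work on tripods does not imply these results, because a graph without large apples may contain any tripod.

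\medskip
In this paper we determine exactly which graphs can take the place of the apple. Let $\OO$ be the class of subcubic graphs in which no two triangles share a vertex, and which have a plane drawing where every vertex of degree 3 that is in no triangle lies on the outer face. These vertices are precisely the centres of induced claws. The class contains all apples, all subcubic forests, all subdivisions of $K_{2,3}$ and the line graphs of all subdivided walls.

A {\it $k$-block} is a set of $k$ vertices no two of which can be separated by deleting fewer than $k$ other vertices. Graphs of degree at most $\Delta$ have no $(\Delta+2)$-block. We prove the following.
\begin{itemize}
\item[1.] For every $H\in\OO$ and every $k$, MWIS is polynomial-time solvable for graphs with no $k$-block and no induced subdivision of $H$ (Theorem~\ref{thm:alg}).
\item[2.] Unless FPT${}={}$W[1], MWIS is not polynomial-time solvable on $\OO$ (Theorem~\ref{thm:hard}).
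\end{itemize}
Together these give a complete dichotomy (Theorem~\ref{thm:main}). The first result extends the theorem of \cite{HLLM} to weights, to stems of any length and to all graphs with no $K_{s,s}$ subgraph (Corollary~\ref{cor:apple}). It also contains the polynomial-time results of \cite{ACDR,ACDPR}, since the graphs treated there have no large blocks \cite{LR,ACDPR}. It is incomparable with \cite{CR}, where large cliques are allowed but only paths and tripods can be forbidden. The second result uses weights.

\section{Preliminaries}\label{sec:pre}

Graphs are finite and simple, and we identify an induced subgraph with its vertex set. For $X\subseteq V(G)$, the set $N[X]$ consists of $X$ and all its neighbours, $N(X)=N[X]\setminus X$, and $\partial X$ is the set of vertices of $X$ with a neighbour outside $X$. Two disjoint sets are {\it anticomplete} if no edge joins them. The {\it legs} of a tripod are the three paths left after deleting its centre. A {\it separation} is a pair $(U,W)$ with $U\cup W=V(G)$ and with $U\setminus W$ anticomplete to $W\setminus U$. Its {\it order} is $|U\cap W|$.

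\medskip
{\it Outline of the proof}.
\begin{itemize}
\item[1.] If $G$ has no balanced separator of constant size, then it has a tangle of large order. In Section~\ref{sec:tripods} we find either a set of vertices to which the three-in-a-tree theorem applies, or many tripods whose legs are all well connected to the tangle.
\item[2.] In Section~\ref{sec:subdiv} we join such tripods to the boundary of a wall and obtain an induced subdivision of $H$. So the second outcome is impossible.
\item[3.] In Section~\ref{sec:alg} we show that the first outcome reduces MWIS to subproblems that are smaller by a constant factor. This use of the three-in-a-tree theorem comes from \cite{CPPT}, and its combination with blocks from \cite{ACDPR}.
\item[4.] In Section~\ref{sec:hard} we prove the lower bound, by encoding linear equations in a planar electrical network.
\end{itemize}

{\it Tangles}. A {\it tangle of order $\theta$} is given by a family of vertex sets, called {\it small}, with three properties: subsets of small sets are small, every separation of order less than $\theta$ has a small side, and no three small sets cover $V(G)$. The {\it rank} $r(X)$ is the minimum of $\theta$ and of $|\partial A|$ over all small sets $A\supseteq X$. Robertson and Seymour \cite[Section~12]{RS} showed that $r$ is the rank function of a matroid on $V(G)$.

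Let $\overline X=\{v: r(X\cup\{v\})=r(X)\}$ be the closure of $X$ in this matroid. We call $A$ {\it closed} if $A=\overline A$ and $r(A)<\theta$. A closed set is small and satisfies $|\partial A|=r(A)$, since a small superset attaining its rank lies in its closure. We put $X^{(0)}=X$ and $X^{(j+1)}=N[\,\overline{X^{(j)}}\,]$.

A tangle is {\it $d$-local} if there are $d$ families of small sets such that the members of each family are pairwise disjoint, every member $D$ has $|\partial D|\le d$, and every ball of radius 2 lies in some member. For bounded degree the reader may take the members to be the balls themselves.

\begin{lemma}\label{lem:rank}
Let $G$ have a tangle, and let $A$ be closed.
\begin{itemize}
\item[(a)] If $(U,W)$ is a separation of order less than $r(A)$ and $A\subseteq U$, then $W$ is small.
\item[(b)] For $X\subseteq A$, the maximum number of disjoint paths from $X$ to $\partial A$ in $G[A]$ is $r(X)$.
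\item[(c)] If a connected set $C$ meets a set $X$ and $C\not\subseteq X^{(j)}$, then $r(C)\ge j$.
\item[(d)] If the tangle is $d$-local, then $r(N[v])\le d$ for all $v$, and $r(X^{(j)})\le(d+1)^jr(X)$ for all $X$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $|\partial U|<r(A)$, so $U$ is not small.

(b) Since $\overline X\subseteq A$, each such path meets $\partial\overline X$, which has $r(X)$ vertices. Conversely, let $S\subseteq A$ meet all these paths. Then $S$ and the vertices reachable from $X\setminus S$ in $G[A]-S$ form a small superset of $X$ whose boundary lies in $S$. So $|S|\ge r(X)$, and Menger's theorem applies.

(c) For each $i<j$, the set $C$ meets $\overline{X^{(i)}}$ without being contained in it. So it has a vertex $c_i\in X^{(i+1)}\setminus\overline{X^{(i)}}$. Each $c_i$ is outside the closure of the previous ones.

(d) The first claim is immediate. For the second, if $r(X)<\theta$ then $X^{(1)}=\overline X\cup N[\partial\overline X]$ has rank at most $r(X)+d\,r(X)$.
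\end{proof}

{\it Extended strip decompositions}. Such a {\it decomposition} of $G$ consists of a graph $J$, a partition of $V(G)$ into possibly empty sets $\eta(o)$ indexed by the vertices, edges and triangles $o$ of $J$, and two {\it interfaces} $\eta(xy,x),\eta(xy,y)\subseteq\eta(xy)$ for each edge $xy$ of $J$. For $y\ne z$, all edges between $\eta(xy,x)$ and $\eta(xz,x)$ are present. Every other edge of $G$ between different parts joins some $\eta(x)$ to $\eta(xy,x)$, or some $\eta(xyz)$ to $\eta(xy,x)\cap\eta(xy,y)$.

We always require the decomposition to be {\it rigid}: all interfaces are non-empty, and so is $\eta(x)$ for isolated $x$. It is a decomposition {\it of $(G,Z)$} if each $z\in Z$ forms an interface $\eta(xy,x)=\{z\}$ at a vertex $x$ of degree 1 in $J$.

The {\it cells} are the sets $\eta(x)$ for isolated $x$, and the sets
\[
K_{xy}=\eta(xy)\cup\eta(x)\cup\eta(y)\cup\bigcup_z\eta(xyz)\qquad(xy\in E(J)).
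\]
The {\it particles} are the sets $\eta(x)$, $\eta(xyz)$, $K_{xy}$, $\eta(xy)\setminus(\eta(xy,x)\cup\eta(xy,y))$ and $(\eta(x)\cup\eta(xy))\setminus\eta(xy,y)$. Every particle lies in a cell. An independent set $Z$ is {\it constricted} if no induced tree contains three of its vertices.

\begin{theorem}[Chudnovsky and Seymour \cite{CS}; see \cite{Majewski} for this form]\label{thm:CS}
Given $G$ and an independent set $Z$ with $|Z|\ge2$, one can find in polynomial time either an induced tree containing three vertices of $Z$ or a decomposition of $(G,Z)$.
\end{theorem}

\begin{theorem}[Chudnovsky, Pilipczuk, Pilipczuk and Thomass\'e \cite{CPPT}]\label{thm:CPPT}
Given a decomposition of a weighted graph $G$ and the optimum of MWIS in every particle, one can compute the optimum in $G$ in polynomial time.
\end{theorem}

\begin{lemma}\label{lem:cells}
Consider a decomposition of $(G,Z)$.
\begin{itemize}
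\item[(a)] Every cell $K$ contains at most two vertices of $Z$, and $N(K)\subseteq N[u]\cup N[v]$ for some vertices $u,v$.
\item[(b)] Every induced tripod has a leg contained in a cell.
\end{itemize}
\end{lemma}

\begin{proof}
(a) This is clear for the cell of an isolated vertex. A vertex of $Z\cap K_{xy}$ forms one of the two interfaces of $xy$. A vertex of $N(K_{xy})$ lies in an interface of another edge at $x$ or at $y$. So we may take any $u\in\eta(xy,x)$ and $v\in\eta(xy,y)$.

(b) Consider an induced path that starts in $\eta(xy)$ and is not contained in $K_{xy}$. Let $w$ be its first vertex outside $K_{xy}$, and let $a$ be its last vertex in $\eta(xy)$ before $w$. Any vertices between $a$ and $w$ lie in a single set $\eta(x)$, $\eta(y)$ or $\eta(xyz)$. In all cases $a$ and $w$ lie in different interfaces at the same end of $xy$. Hence they are adjacent, and so consecutive on the path. We say that the path {\it exits} at that end, along $aw$. Two disjoint paths of an induced tree cannot exit at the same end, since their exit edges would lie on a 4-cycle.

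Suppose that no leg of an induced tripod with centre $v$ lies in a cell. First let $v$ belong to a set $\eta(x)$ or $\eta(xyz)$. The first vertices of the three legs outside this set are pairwise non-adjacent, so they belong to the set $\eta(e)$ of a single edge $e$, and the parts of the legs before them lie in $K_e$. From these vertices on, the legs are three disjoint paths that exit at the two ends of $e$, a contradiction.

So $v\in\eta(xy)$ for some edge $xy$. Two of the three paths from $v$ along the legs exit at the same end, say at $x$, along $a_1w_1$ and $a_2w_2$. As there is no 4-cycle, $a_1=a_2=v$. The vertices $w_1,w_2$ are non-adjacent, so they lie in the same interface $\eta(xz,x)$. The two legs starting at $w_1$ and $w_2$ exit $K_{xz}$ at different ends. The one that exits at $x$ contains a vertex adjacent to both $w_1$ and $w_2$, a contradiction.
\end{proof}

\section{From large tangles to long tripods}\label{sec:tripods}

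Let $G$ have a $d$-local tangle. A {\it constriction} is a pair $(A,Z)$ such that $A$ is closed, $Z\subseteq\partial A$, $|Z|=2d+3$, and $Z$ is constricted in $G-(A\setminus Z)$. An {\it $s$-tripod} is an induced tripod each of whose legs has rank exactly $s$. It has rank at most $3s+1$.

\begin{lemma}\label{lem:tripod}
Let $d,s,b\ge1$, and let $\theta$ be sufficiently large in terms of them. If $G$ has a $d$-local tangle of order $\theta$ with no constriction, then every set $X$ of rank at most $b$ is disjoint from some $s$-tripod.
\end{lemma}

\begin{proof}
Put $t=2d+3$ and $a=b+t(d+1)^{s+2}$. Choose vertices $v_1,\ldots,v_t$ with
\[
v_i\notin(X\cup\{v_1,\ldots,v_{i-1}\})^{(a+1)}.
\]
This is possible because, by Lemma~\ref{lem:rank}(d), the set to be avoided has rank less than $\theta$ and is therefore small. Let $A$ be the closure of $X\cup\{v_1,\ldots,v_t\}^{(s+2)}$, so that $r(A)\le a$. Let $A_i$ be the component of $G[A]$ containing $v_i$. By Lemma~\ref{lem:rank}(c), the sets $A_i$ are distinct and avoid $X$. Each $A_i$ meets $\partial A$, as otherwise $v_i$ would have rank 0 and belong to every closure.

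Let $P_i$ be a shortest path in $A_i$ from $v_i$ to $\partial A$, and let $z_i$ be its last vertex. Since $N[\{v_i\}^{(s+1)}]\subseteq A$, we have $z_i\notin\{v_i\}^{(s+1)}$. Lemma~\ref{lem:rank}(c) gives $r(P_i)\ge s+1$, and hence $r(P_i-z_i)\ge s$.

The set $Z=\{z_1,\ldots,z_t\}$ is independent and $(A,Z)$ is not a constriction. So some induced tree of $G-(A\setminus Z)$ contains three vertices of $Z$. A minimal such tree contains exactly three, and all its leaves are among them. The sets $P_i-z_i$ lie in $A_i\setminus\partial A$. Adding the three corresponding paths $P_i$ to the tree therefore gives an induced tripod that avoids $X$ and whose legs contain the sets $P_i-z_i$. One vertex changes the rank by at most 1, so we can shorten each leg to rank exactly $s$.
\end{proof}

\section{From long tripods to induced subdivisions}\label{sec:subdiv}

We now show that a graph with a large local tangle and no constriction contains an induced subdivision of any given $H\in\OO$. Section~\ref{sec:thin} builds a subgraph in which plane drawings can be realized with very few chords. Section~\ref{sec:attach} attaches tripods to it.

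\subsection{Rooted walls and thin subgraphs}\label{sec:thin}

A set $R$ is {\it $\lambda$-linked} if $\min(|U\cap R|,|W\cap R|)\le\lambda|U\cap W|$ for every separation $(U,W)$. A {\it pattern} is a subcubic graph without isolated vertices, drawn in a disc so that its vertices of degree 1, called {\it ends}, are on the boundary circle.

Let $Z$ be a sequence of vertices of degree 1 in $G$, and think of them as points placed in this order around the circle. We call $Z$ {\it $h$-universal} if for every pattern with at most $h$ vertices and with its ends among these points, $G$ has a subgraph that is a subdivision of the pattern with the same ends.

\begin{theorem}[Marx, Seymour and Wollan \cite{MSW}]\label{thm:MSW}
For all $1\le m\le g$ there is $\theta$ with the following property. If $G$ has a tangle of order at least $\theta$ and $|Z|=r(Z)=m$, then $G$ has a minor model of the $g\times g$ grid in which the branch sets of the first $m$ vertices on one side each contain a vertex of $Z$.
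\end{theorem}

\begin{lemma}\label{lem:universal}
For all $\lambda,q,p,h$ there is $N$ with the following property. Let $R_1,\ldots,R_q$ be disjoint sets of vertices of degree 1 in $G$, each of size at least $N$, whose union $R$ is $\lambda$-linked. Then there is an $h$-universal sequence consisting of $p$ vertices from each $R_i$.
\end{lemma}

\begin{proof}
Put $m=qp$. For large $g$, every pattern with at most $h$ vertices and with ends among $m$ given points is a minor of the $g\times g$ grid in which the branch set of an end at the $j$-th point contains the $j$-th vertex of the top row. Indeed, draw the pattern in a fine subgrid and use $m$ further rows to join its ends to the top row. Take $\theta\ge m$ from Theorem~\ref{thm:MSW}, and $N>3\lambda\theta$.

Call a set small if it contains less than a third of $R$. Since $R$ is $\lambda$-linked, this defines a tangle of order $\theta$. Each $R_i$ has rank $\theta$, since otherwise some separation of order less than $\theta$ would have more than $\lambda\theta$ vertices of $R$ on both sides. So we can greedily choose a set $Z$ of rank $m$ with $p$ vertices in each $R_i$.

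Apply Theorem~\ref{thm:MSW} and order $Z$ along the side of the grid. Every pattern as above is a minor of $G$ with the prescribed vertices of $Z$ in the branch sets of its ends. As patterns are subcubic, the model contains the required subdivision.
\end{proof}

A vertex is {\it good} if it has degree at most 3 and, when its degree is 3, it has exactly one common neighbour with each of its neighbours of degree 3. A good vertex stays good in induced subgraphs. A graph is {\it thin} if all its vertices are good. Triangles in a thin graph are pairwise disjoint. The next lemma is a rooted version of the sparsification argument of Korhonen \cite{Korhonen}.

\begin{lemma}\label{lem:thin}
For all $d,q,p$ there is $N$ with the following property. Let $R_1,\ldots,R_q$ be disjoint sets of vertices of degree 1 in $G$, each of size at least $N$, whose union $R$ is $1$-linked. Suppose there are $d$ families, each of pairwise disjoint sets, such that every ball of radius 2 lies in some member, and every member $D$ has $|\partial D|\le d$ and $|D\cap R|\le d$. Then $G$ has a thin induced subgraph containing a $1$-linked set of vertices of degree 1 that consists of $p$ vertices from each $R_i$.
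\end{lemma}

\begin{proof}
Call the vertices of $R$ {\it roots}. They are good. We process the families one at a time, each time passing to an induced subgraph and to a subset of the roots. The assumptions on the families are inherited by restriction. So it suffices to prove the following for one family $\mathcal D$ and any $p'$. If the sets $R_i$ are large enough, we can keep a $1$-linked set with $p'$ roots from each, and make good every remaining vertex whose ball of radius 2 lies in a member of $\mathcal D$.

For each $D\in\mathcal D$, contract every component $C$ of $G[D\setminus R]$ to a vertex, and call the result $G^*$. We have $|\partial C|\le2d$. A separation of $G^*$ lifts to a separation of $G$: if $C$ is on both sides, put $C$ on one side and only $\partial C$ on the other. Hence $R$ is $2d$-linked in $G^*$.

Let $m=qp'$. Let $F$ be a pattern with $m$ ends that contains $m$ disjoint {\it vertical} paths, one from each end, and $m$ disjoint {\it horizontal} paths, each meeting all the vertical ones. A hexagonal wall with pendant edges along its top row will do. In any graph containing a subdivision of $F$, the ends are $1$-linked. Indeed, if $(U,W)$ has order less than $m$, then some horizontal path avoids $U\cap W$ and lies, say, in $W\setminus U$. Every vertical path that starts in $U$ then meets $U\cap W$.

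By Lemma~\ref{lem:universal}, $G^*$ contains a subdivision $S$ of $F$ whose ends are $p'$ roots from each $R_i$. No other root lies in $S$. Lift the edges of $S$ to edges of $G$. Replace each contracted vertex $C$ of $S$ by a minimal connected set $C'\subseteq C$ that contains the endpoints in $C$ of the two or three lifted edges. Let $G'$ be the subgraph of $G$ induced by the resulting vertices. It contains a subdivision of $F$ with the same ends, so these are $1$-linked in $G'$.

Let $C^+$ be $G[C']$ with a new pendant vertex for each of the lifted edges at $C$. By minimality, $C^+$ is a path, a tripod, or a triangle with three pendant paths. To see this, take an induced path between two pendant vertices, and a shortest path from the third to a vertex with a neighbour on the first path. This vertex has one neighbour there, or two adjacent ones.

Finally, let $v$ be a non-root vertex of $G'$ whose ball of radius 2 lies in a member of $\mathcal D$. All non-root vertices of this ball lie in a single contracted set $C$. So for a non-root vertex $u\in N_{G'}[v]$, each neighbour of $u$ in $G'$ either lies in $C'$ or is a root joined to $u$ by a lifted edge. Thus the degree of $u$ in $G'$ is at most its degree in $C^+$. The description of $C^+$ now shows that $v$ is good.
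\end{proof}

\subsection{Attaching the tripods}\label{sec:attach}

\begin{lemma}\label{lem:assemble}
For every $H\in\OO$ there are $M$ and $h$ with the following property. Let $G_1$ be a thin induced subgraph of $G$ with an $h$-universal sequence $Z$. Let $T_1,\ldots,T_M$ be pairwise anticomplete induced tripods of $G$ whose leaves are in $Z$ and whose other vertices are outside $G_1$ and have no neighbours in $G_1-Z$. Then $G$ contains an induced subdivision of $H$.
\end{lemma}

\begin{proof}
We may assume that $H$ has minimum degree at least 2, by joining vertices of smaller degree to new triangles. Let $H$ have $m$ claw centres. Replace each edge of $H$ by a path with 12 edges and then delete the claw centres. Since they lie on the outer face, the result can be drawn as a pattern $F_0$ in which the three ends at each centre are consecutive. Put $h=|V(F_0)|+6m$.

\medskip
{\it Step 1: arranging the tripods.} Let $a_i<b_i<c_i$ be the leaves of $T_i$ in the order of $Z$. For large $M$, Ramsey's theorem gives tripods $T_1,\ldots,T_{3m}$ such that the relative order of the six leaves of $T_i$ and $T_j$ is the same for all $i<j$. Each of the sequences $(a_i)$, $(b_i)$, $(c_i)$ is then monotone. Either all the $a_i$ precede all the $b_i$, or these two sequences alternate. The same holds for $(b_i)$ and $(c_i)$. For each $i\equiv1\pmod3$ we form a new tripod as follows, where an {\it arc} is a path on three vertices drawn in the disc close to its boundary.
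\begin{itemize}
\item Both pairs alternate. Reversing the numbering if necessary, we have $c_i<b_{i+1}<a_{i+2}$, and hence $c_i<a_j$ for all $i<j$. We take $T_i$ itself.
\item Only $(a_i)$ and $(b_i)$ alternate. We extend $T_i$ by an arc from $c_i$ to $c_{i+1}$ and by the path of $T_{i+1}$ from $c_{i+1}$ to $a_{i+1}$. The new leaves are $a_i,b_i,a_{i+1}$. The case where only $(b_i)$ and $(c_i)$ alternate is symmetric.
\item Neither pair alternates. We extend $T_{i+1}$ by arcs from $b_{i+1}$ to $b_i$ and from $c_{i+1}$ to $c_{i+2}$, by the path of $T_i$ from $b_i$ to $a_i$, and by the path of $T_{i+2}$ from $c_{i+2}$ to $a_{i+2}$. The new leaves are $a_i,a_{i+1},a_{i+2}$.
\end{itemize}
In every case the $m$ new triples of leaves occupy disjoint intervals of the circle, and the arcs cut off no point that is in use. So we can draw $F_0$ in the rest of the disc with its ends at these triples. The arcs and $F_0$ form a pattern, and $G_1$ contains a subdivision $S$ of it with the same ends. Together with the parts of the tripods used above, $S$ forms a subdivision $S'$ of $H$. In $S'$ every edge of $H$ is represented by a path with at least 12 edges, and the claw centres of $H$ are represented outside $G_1$.

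\medskip
{\it Step 2: removing the chords.} Vertices of $Z$ have degree 1 in $G_1$, so they occur in $S$ only as ends. Hence every chord $uv$ of $S'$ is an edge of $G_1$ between vertices that have degree 2 in $S$ and degree 3 in $G_1$. As $G_1$ is thin, $u$ and $v$ have a common neighbour $w$, and $uw,vw\in E(S)$. We say that the chord is {\it at} $w$. These triangles $uvw$ are pairwise disjoint.

Whenever $w$ has degree 2 in $S'$, delete it and use the chord instead. We still have a subdivision of $H$, now with paths of at least four edges. Each remaining chord is at a vertex that represents a vertex of degree 3 in a triangle of $H$.

Let $xyz$ be a triangle of $H$ with a chord at $x$. The chord creates a triangle $\tau$ in $G$, and the three paths at $x$ now start at distinct vertices of $\tau$. We let $\tau$ represent $xyz$ and delete the interior of the path representing $yz$. If $y$ has degree 3, the path from $\tau$ to $y$ continues along the third path at $y$, and we use the chord at $y$ as a shortcut if it is still present. If $y$ has degree 2, we delete the path from $\tau$ to $y$ except for its first vertex. We treat $z$ in the same way. After doing this for each triangle of $H$ that has a chord, we are left with an induced subdivision of $H$.
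\end{proof}

\begin{lemma}\label{lem:structure}
Let $H\in\OO$ and $d\ge1$, and let $\theta$ be sufficiently large in terms of them. If $G$ has no induced subdivision of $H$, then every $d$-local tangle of order $\theta$ in $G$ has a constriction.
\end{lemma}

\begin{proof}
Take $M$ and $h$ from Lemma~\ref{lem:assemble}, and put $q=3M$ and $t=2d+3$. Let $N_1$ be given by Lemma~\ref{lem:universal} for $(1,q,t,h)$, and $N_2$ by Lemma~\ref{lem:thin} for $(d,q,N_1)$. Put
\[
s=6N_2(42d+1),\qquad a=(d+1)^3M(3s+1),\qquad b=(d+1)^{a+1}M(3s+1).
\]
Suppose there is no constriction. By Lemma~\ref{lem:tripod} there are $s$-tripods $T_1,\ldots,T_M$ with $T_i$ disjoint from $(T_1\cup\cdots\cup T_{i-1})^{(a+1)}$. Let $A$ be the closure of $(T_1\cup\cdots\cup T_M)^{(3)}$. Then $r(A)\le a$, so by Lemma~\ref{lem:rank}(c) the tripods lie in distinct components of $G[A]$. They are at distance at least 3 from $\partial A$.

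\medskip
{\it Step 1: paths from the legs.} By Lemma~\ref{lem:rank}(b), each leg is joined to $\partial A$ by $s$ disjoint paths in $G[A]$. We take each such path $P$ to be induced and to meet $\partial A$ only in its last vertex $y_P$. Let $z_P$ be the vertex before $y_P$. Neither of these two vertices lies in a tripod or has a neighbour there. By Lemma~\ref{lem:rank}(b,d),
\begin{equation}\label{eq:few}
\text{every set $N[v]$ meets at most $d$ of the paths of any one leg.}
\end{equation}
Say that $P$ {\it disturbs} another path $P'$ if $N[y_P]\cup N[z_P]$ meets $P'$. This can happen only for paths of the same tripod, and by (\ref{eq:few}) each path disturbs at most $6d$ others. So among the $3s$ paths of a tripod, fewer than $s/2$ are disturbed by more than $36d$ paths. We discard these. Each remaining path disturbs or is disturbed by at most $42d$ others. We can therefore greedily select $N_2$ paths for each leg so that no selected path disturbs another. From now on we consider only the selected paths.

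\medskip
{\it Step 2: the outer graph.} Let $Y$ and $R$ consist of all the vertices $y_P$ and $z_P$, respectively. Split $R$ into $q$ classes according to the legs. Let $G_0$ be induced by $(V(G)\setminus A)\cup Y\cup R$. The only neighbour of $z_P$ in $G_0$ is $y_P$.

We claim that $R$ is $1$-linked in $G_0$. Suppose that $(U,W)$ is a separation of $G_0$ with more than $|U\cap W|$ vertices of $R$ on each side. Then $\bigl(U\cup A,\ (W\setminus R)\cup(\partial A\setminus Y)\bigr)$ is a separation of $G$. Its order is
\[
|(U\cap W)\setminus R|+|\partial A|-|U\cap Y|\ \le\ |U\cap W|+|\partial A|-|U\cap R|\ <\ r(A).
\]
The first inequality holds because each $z_P\in U$ lies in $U\cap W$ or has $y_P\in U$. By Lemma~\ref{lem:rank}(a), $W\setminus R$ is small, and by symmetry so is $U\setminus R$. These two sets and $A$ cover $V(G)$, a contradiction.

The edges $z_Py_P$ are disjoint. So by Lemma~\ref{lem:rank}(b), each member of the families witnessing locality contains at most $d$ vertices of $R$. Restricting these families to $G_0$, we can apply Lemma~\ref{lem:thin} and then Lemma~\ref{lem:universal}. We obtain a thin induced subgraph $G_1$ of $G_0$ and an $h$-universal sequence $Z$ in $G_1$ with $t$ vertices from each class of $R$.

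\medskip
{\it Step 3: the inner graphs.} Let $I_i$ be induced by $T_i$ and the sets $P-y_P$, over the paths $P$ of $T_i$ with $z_P\in Z$. Put $Z_i=Z\cap I_i$. The vertices of $Z_i$ have degree 1 in $I_i$.

Suppose that $Z_i$ is constricted in $I_i$. By Theorem~\ref{thm:CS} and Lemma~\ref{lem:cells}, some leg of $T_i$ lies in a cell $K$ of a decomposition of $(I_i,Z_i)$. Each of the $t$ paths of this leg in $I_i$ either ends in $Z_i\cap K$ or meets $N(K)$. By Lemma~\ref{lem:cells}(a) and (\ref{eq:few}) we get $t\le2+2d$, a contradiction. So some induced tree of $I_i$ contains three vertices of $Z_i$. A minimal one is a tripod $T_i'$ whose leaves are these three vertices.

The tripods $T_i'$ lie in $A\setminus\partial A$ and in distinct components of $G[A]$. Moreover $G_1\cap A\subseteq Y\cup R$. Since no selected path disturbs another, the non-leaf vertices of $T_i'$ are outside $G_1$ and have no neighbours in $G_1-Z$. Lemma~\ref{lem:assemble} now gives an induced subdivision of $H$, a contradiction.
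\end{proof}

\section{Decomposing graphs without large blocks}\label{sec:alg}

The {\it torso} of a bag of a tree decomposition is the subgraph induced by the bag, with its intersection with each adjacent bag turned into a clique.

\begin{theorem}[Wei{\ss}auer \cite{Weissauer}]\label{thm:W}
For $k\ge2$, a graph with no $(k+1)$-block has a tree decomposition in which every torso has at most $k$ vertices of degree larger than $2k(k-1)$.
\end{theorem}

\begin{lemma}\label{lem:decompose}
For all $H\in\OO$ and $k\ge2$ there is $c$ with the following property. Every $n$-vertex graph $G$ with no $k$-block and no induced subdivision of $H$ has a set $X$ of at most $c$ vertices such that one of the following holds.
\begin{itemize}
\item[(a)] Every component of $G-X$ has at most $3n/4$ vertices.
\item[(b)] For the largest component $C$ of $G-X$, some $Z\subseteq X$ with $|Z|\ge2$ is constricted in $G[C\cup Z]$, and in every decomposition of $(G[C\cup Z],Z)$ all cells have at most $3n/4$ vertices.
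\end{itemize}
\end{lemma}

\begin{proof}
Put $d=(2k^2)^4+2$, take $\theta>2d$ as in Lemma~\ref{lem:structure}, and put $c=\theta+k$. Assume that (a) fails for every $X$ of size at most $c$.

In the tree decomposition of Theorem~\ref{thm:W}, choose a bag $B$ such that every component of $G-B$ has at most $n/2$ vertices. Call these components {\it pieces}. The neighbourhood of a piece is a clique of the torso of $B$. Let $X_0$ be the set of at most $k$ vertices of degree larger than $2k(k-1)$ in this torso. Let $B^*$ be the torso with $X_0$ deleted, and let $G'=G-X_0$. Call a subset of $V(G')$ small if it has fewer than $n/4$ vertices. Since (a) fails, this defines a tangle of order $\theta$ in $G'$.

This tangle is $d$-local. For $v\in B^*$, let $B_v$ be the ball of radius 2 around $v$ in $B^*$. Let $D_v$ consist of $B_v$ and all pieces that have a neighbour in $N_{B^*}[v]$. In $G'$ we have $\partial D_v\subseteq B_v$ and $|B_v|\le d$. The graph $G'-B_v$ has a component with more than $3n/4$ vertices. This component is not a piece, so it avoids $D_v$, and thus $D_v$ is small. The set $D_v$ contains the balls of radius 2 in $G'$ around $v$ and around all vertices of pieces adjacent to $v$. Colour $B^*$ with $d-1$ colours so that vertices of equal colour are at distance at least 5. Each colour gives a family of disjoint sets $D_v$. The last family consists of the pieces with no neighbour in $B^*$, which are small components of $G'$.

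By Lemma~\ref{lem:structure}, $G'$ has a constriction $(A,Z)$. Put $X=X_0\cup\partial A$. The largest component $C$ of $G-X$ has more than $3n/4$ vertices, so it avoids $A$. Hence $Z$ is constricted in $G[C\cup Z]$.

Let $K$ be a cell of a decomposition of $(G[C\cup Z],Z)$, and take $u,v$ from Lemma~\ref{lem:cells}(a). From here on we work in $G'$. Let $W$ be the closure of $N[u]\cup N[v]$, which has rank at most $2d$, and let $K'=K\setminus(W\cup A)$. All neighbours of $K'$ lie in $C\cup\partial A$, and those in $(C\cup Z)\setminus K$ lie in $W$. Therefore
\[
N(K')\subseteq\partial W\cup(\partial A\setminus Z)\cup(Z\cap K),
\]
and $|N(K')|\le2d+r(A)-(2d+3)+2<r(A)$. Lemma~\ref{lem:rank}(a), applied to $(V(G')\setminus K',N[K'])$, shows that $K'$ is small. So $K$ is covered by the three small sets $K'$, $W$ and $A$, which proves (b).
\end{proof}

\begin{theorem}\label{thm:alg}
For every $H\in\OO$ and every $k$, MWIS can be solved in polynomial time for graphs with no $k$-block and no induced subdivision of $H$.
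\end{theorem}

\begin{proof}
The class is hereditary, so it suffices to compute the optimum value. We may assume $k\ge2$ and $n\ge2$. Try all $Z\subseteq X$ with $|X|\le c$, using Theorem~\ref{thm:CS}, until we find a set $X$ as in Lemma~\ref{lem:decompose}(a) or a decomposition of $G[C\cup Z]$ with all cells of size at most $3n/4$. The lemma guarantees success.

For each independent set $I\subseteq X$, give weight zero to $X\cup N(I)$, compute the optimum in $G-X$, and add the original weight of $I$. We return the best of these values. To compute the optimum in $G-X$ we recurse on its components. In the second case the component $C$ is an exception: for it we recurse on the particles and apply Theorem~\ref{thm:CPPT}.

The graph $J$ of the decomposition has degree less than $k$, because $G$ has no clique of size $k$. So each vertex lies in at most $2k+2$ particles. The running time therefore satisfies
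\[
T(n)\le n^{O(1)}+2^c\sum_jT(n_j),\qquad n_j\le\tfrac34n,\qquad\sum_jn_j\le(2k+2)n.
\]
By induction, $T(n)=O(n^e)$ for any sufficiently large constant $e$ with $2^c(2k+2)(3/4)^{e-1}\le1/2$.
\end{proof}

For apples, the assumption on blocks follows from excluding a biclique.

\begin{lemma}\label{lem:apple}
For all $s,p,\ell$ there is $k$ such that a graph with no $K_{s,s}$ subgraph and no induced subdivision of $A_{p,\ell}$ has no $k$-block.
\end{lemma}

\begin{proof}
Put $\rho=p+2\ell$. By a theorem of Dvo\v{r}\'ak \cite{Dvorak}, graphs with no $K_{s,s}$ subgraph and no induced subdivision of a fixed graph form a class of bounded expansion. Such a class is uniformly quasi-wide \cite{NO}. This gives a number $\sigma$ and a function $N$ such that among any $N(m)$ vertices of a graph in the class, some $m$ are pairwise at distance more than $\rho+1$ after deleting at most $\sigma$ other vertices.

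Suppose that $G$ has a $k$-block with $k\ge N(2)+N(\sigma+3)+\sigma$. After deleting at most $\sigma$ vertices, two vertices $u,v$ of the block are at distance more than $\rho+1$. They are still joined by $N(\sigma+3)$ internally disjoint induced paths. Delete $u$ and apply the property again, to the neighbours of $u$ on these paths. Three of the $\sigma+3$ resulting paths, say $P_1,P_2,P_3$, lose no interior vertex in this second deletion. Let $x_i$ be the neighbour of $u$ on $P_i$. Since $v$ is at distance more than $\rho$ from each $x_i$, the $x_i$ are pairwise at distance more than $\rho$ in the connected graph $G[P_1\cup P_2\cup P_3]-u$.

Let $x_1,x_2$ be the closest pair in this graph, and let $Q$ be a shortest path between them. If $Q$ came within distance $\ell$ of $x_3$, then $\mathrm{dist}(x_1,x_3)+\mathrm{dist}(x_2,x_3)\le\mathrm{dist}(x_1,x_2)+2\ell$. This would give $\mathrm{dist}(x_1,x_3)\le2\ell$, which is false. So $u$, $Q$ and the first $\ell$ vertices of $P_3-u$ induce a subdivision of $A_{p,\ell}$, a contradiction.
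\end{proof}

\section{Encoding cliques in graphs of $\OO$}\label{sec:hard}

We pass through a flow problem. A {\it network} consists of a plane digraph without isolated vertices, a set of {\it terminals} on its outer face, an integer $B\ge1$, an integer $c_e\ge0$ for each arc $e$, and an arbitrary function $g_t:\{-B,\ldots,B\}\to\mathbb Z$ for each terminal $t$. A {\it flow} assigns an integer $f_e\in[-B,B]$ to each arc. Its net outflow must be zero at each non-terminal, and some $z_t\in[-B,B]$ at each terminal $t$. Its {\it cost} is $\sum_ec_ef_e^2+\sum_tg_t(z_t)$.

\subsection{From flows to independent sets}

\begin{lemma}\label{lem:flow}
Computing the minimum cost of a flow in a network, with all numbers in unary, reduces in polynomial time to MWIS on $\OO$ with weights in unary.
\end{lemma}

\begin{proof}
We first build a system of Boolean variables with costs, and of {\it conditions}. Each condition says that exactly one of at most three given literals is true.

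Give each terminal $t$ an extra incoming arc from the outer face, carrying $z_t$. Represent every arc by $2B$ variables drawn side by side, so that value $f$ means that $f+B$ of them are true. For an original arc $e$, the $j$-th variable costs $c_e((j-B)^2-(j-1-B)^2)$ when true. These costs do not decrease with $j$, so the cheapest way to represent $f$ costs $c_e(f^2-B^2)$.

For the extra arc at $t$, the $j$-th variable $y_j$ costs $g_t(j-B)-g_t(j-1-B)$. For $j<2B$ we add a condition on $\neg y_j$, $y_{j+1}$ and a new variable. This forces $y_1\ge y_2\ge\cdots$, so value $z$ costs $g_t(z)-g_t(-B)$. We draw this chain of conditions along the outer face.

Conservation at a vertex says that exactly $b$ of $2b$ literals are true, where $b$ is $B$ times the degree. The literals are the variables of the incoming arcs and the negated variables of the outgoing arcs. We express this by an array with $b$ rows and $2b$ columns. At position $(i,j)$ we impose two conditions,
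\[
\text{on }\ h_{i,j-1},\ v_{i-1,j},\ \neg w_{i,j}\qquad\text{and on }\ h_{i,j},\ v_{i,j},\ \neg w_{i,j}.
\]
Here $v_{b,1},\ldots,v_{b,2b}$ are the given literals in their cyclic order, and all other variables are new and cost nothing. One-literal conditions make each $h_{i,0}$ true and each $h_{i,2b}$ and $v_{0,j}$ false. Solutions correspond to $b$ disjoint paths that enter the rows from the left, move right or down, and leave at the bottom. So exactly $b$ of the literals are true. Any $b$ columns can be reached: send the path of row $b+1-i$ to the $i$-th chosen column and then down.

The incidence graph of the whole system is planar. Each variable occurs in at most three conditions, and only the $y_j$, which lie on the outer face, can occur in three. The minimum cost of a solution equals the minimum cost of a flow plus a known constant.

Now take a vertex for each variable, and for each condition a clique with one vertex per literal. Join the vertex of a literal to the vertex of its variable by a path of length 2 if the literal is positive, and of length 1 if it is negative. The resulting graph belongs to $\OO$. Call the cliques of the conditions and the edges of these paths {\it special}. Independent sets that meet all special cliques correspond exactly to solutions of the system.

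Let $\Omega$ be more than twice the sum of the absolute values of all costs. Give each vertex the weight $\Omega$ times the number of special cliques containing it, minus its cost if it is a variable. The zero flow shows that a solution exists. Hence the independent sets of maximum weight are those corresponding to solutions of minimum cost.
\end{proof}

\subsection{From cliques to flows}

Let $\Gamma$ be the grid with $m+1$ rows and $m(2m+2)+1$ columns. Split its top row, apart from the last vertex, into consecutive intervals $I_1,\ldots,I_m$ of $2m+2$ vertices each. Let $L$ be the Laplacian of $\Gamma$, so that $(L\phi)(v)=\sum_{w\in N(v)}(\phi(v)-\phi(w))$. The next lemma says that currents injected in different intervals can interact in any prescribed way. It is close in spirit to the theory of circular planar networks \cite{CIM}, but we give a direct proof.

\begin{lemma}\label{lem:grid}
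For every symmetric rational $m\times m$ matrix $(\mu_{ab})$ there are $\phi_1,\ldots,\phi_m\in\mathbb Q^{V(\Gamma)}$ such that $u_a=L\phi_a$ vanishes outside $I_a$, and $\langle u_a,\phi_b\rangle=\mu_{ab}$ whenever $a\ne b$.
\end{lemma}

\begin{proof}
Recall that $L$ is symmetric and that its image consists of the vectors with sum zero. For $1\le j\le m$, let $w_j$ be $1$ at the $j$-th vertex of the last column, $-1$ at its bottom vertex, and $0$ elsewhere. Choose $\psi_j$ with $L\psi_j=w_j$. We construct $u_1,\ldots,u_m$ in turn, with $u_b$ supported on $I_b$ and satisfying
\[
\langle u_b,\mathbf 1\rangle=0,\qquad\langle u_b,\phi_a\rangle=\mu_{ab}\ \ (a<b),\qquad\langle u_b,\psi_j\rangle=\delta_{bj}\ \ (1\le j\le m).
\]
We then choose $\phi_b$ with $L\phi_b=u_b$. The equations are solvable if the restrictions of $\mathbf 1,\phi_1,\ldots,\phi_{b-1},\psi_1,\ldots,\psi_m$ to $I_b$ are linearly independent.

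Suppose that $\chi=\gamma\mathbf 1+\sum_{a<b}\alpha_a\phi_a+\sum_j\beta_j\psi_j$ vanishes on $I_b$. We have $L\chi=0$ on all columns from the first column of $I_b$ to the last but one of $\Gamma$. By induction on $i$, the function $\chi$ vanishes in row $i$ at positions $i,\ldots,2m+3-i$ of the interval. So it vanishes on two adjacent columns, and then, column by column, on all columns to their right.

In particular $L\chi=0$ on the last column, which gives $\beta_j=0$ for all $j$. Next, $\langle w_j,\phi_a\rangle=\langle\psi_j,u_a\rangle=\delta_{aj}$, so $\alpha_a=\langle w_a,\chi\rangle=0$ for all $a<b$. Hence also $\gamma=0$.
\end{proof}

\begin{theorem}\label{thm:hard}
If MWIS can be solved in polynomial time on $\OO$, even with weights in unary, then FPT${}={}$W[1].
\end{theorem}

\begin{proof}
Deciding whether a graph on $\{1,\ldots,n\}$ has a clique of size $\kappa$ is W[1]-complete with parameter $\kappa$ \cite{DF}. By Lemma~\ref{lem:flow}, it suffices to construct in time $f(\kappa)n^{O(1)}$, for a computable $f$, a network written in unary that has a flow of cost at most 0 if and only if the clique exists.

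\medskip
{\it Step 1: linear equations.} Label vertex $v$ by $\lambda(v)=v+3nv^2$. The sum $\lambda(u)+\lambda(v)$ determines $u+v$ and $u^2+v^2$, and hence the pair $\{u,v\}$. Take unknowns $x_i$ ranging over the labels, and unknowns $x_{ij}$ ranging over the sums $\lambda(u)+\lambda(v)$ for edges $uv$, where $1\le i\le\kappa$ and $i<j\le\kappa$. The clique exists if and only if
\[
q(x)=\sum_{i<j}(x_{ij}-x_i-x_j)^2
\]
takes the value 0. Rename the unknowns $x_1,\ldots,x_m$, with ranges $S_a\subseteq\{1,\ldots,8n^3\}$, and write $q(x)=\sum_{a,b}\mu_{ab}x_ax_b$ with $\mu$ symmetric.

Apply Lemma~\ref{lem:grid} and multiply all the $\phi_a$ by a common denominator $D$. The $\phi_a$ and $u_a$ are now integral and depend only on $\kappa$. For $\phi=\sum_ax_a\phi_a$ we have
\begin{equation}\label{eq:energy}
\langle L\phi,\phi\rangle=D^2q(x)+\sum_a\gamma_ax_a^2,\qquad\text{where }\gamma_a=\langle u_a,\phi_a\rangle-D^2\mu_{aa}.
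\end{equation}

{\it Step 2: injecting a multiple of $u_a$.} Fix $a$, put $l=2m+2$, and let $u(1),\ldots,u(l)$ be the values of $u_a$ on $I_a$. Above $I_a$ draw a path $t_0,p_1,t_1,\ldots,p_l,t_l$, where the $t_i$ are terminals. Direct its edges towards the $p_i$, and add an arc from $p_i$ to the $i$-th vertex of $I_a$. Let $\alpha_i$ and $\beta_i$ be the flows on $t_{i-1}p_i$ and $t_ip_i$. The arc from $p_i$ to the grid then carries $\alpha_i+\beta_i$.

Choose an integer $\zeta_0>\sum_i|u(i)|$ and put $\zeta_i=u(i)-\zeta_{i-1}$. The $\zeta_i$ are non-zero and alternate in sign. With $C=\max_i\zeta_i^2$, define
\[
Q_a=\sum_{i=1}^l\bigl(|\zeta_i|\alpha_i+|\zeta_{i-1}|\beta_i\bigr)^2+C\sum_{i=1}^{l-1}(\beta_i-\alpha_{i+1})^2.
\]
Then $Q_a=0$ exactly when, for some $x$, we have $\alpha_i=\zeta_{i-1}x$ and $\beta_i=\zeta_ix$ for all $i$. In that case $t_0$ has outflow $\zeta_0x$, and the flow entering the grid along $I_a$ is $xu_a$.

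Moreover, $Q_a$ is a cost of the permitted form. To see this, expand it using
\begin{align*}
(\xi\alpha+\xi'\beta)^2&=\xi\xi'(\alpha+\beta)^2+\xi(\xi-\xi')\alpha^2+\xi'(\xi'-\xi)\beta^2,\\
(\beta_i-\alpha_{i+1})^2&=2\beta_i^2+2\alpha_{i+1}^2-z_{t_i}^2.
\end{align*}
By the choice of $C$, the square of the flow on each arc gets a non-negative coefficient, except possibly for $\alpha_1^2=z_{t_0}^2$ and $\beta_l^2=z_{t_l}^2$. These two terms and the terms $z_{t_i}^2$ are terminal costs, which may be arbitrary.

\medskip
{\it Step 3: the network.} Take $\Gamma$, with its edges oriented arbitrarily and with $c_e=1$, together with the $m$ paths of Step 2. All terminals are on the outer face. Let $\Omega=1+(8n^3)^2\sum_a|\gamma_a|$, and charge $\Omega Q_a$ on the $a$-th path. At its terminal $t_0$, charge in addition $-\gamma_ax_a^2$ if the outflow is $\zeta_0x_a$ with $x_a\in S_a$, and $\Omega$ if it is not of this form.

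For $x\in S_1\times\cdots\times S_m$, define the {\it standard flow} as follows. On the $a$-th path it is the flow with $Q_a=0$ and parameter $x_a$. On a grid arc $vw$ it is $\phi(v)-\phi(w)$, where $\phi=\sum_ax_a\phi_a$. It is integral, and we choose $B=f(\kappa)n^3$ large enough to allow all standard flows. The grid arcs contribute $\langle L\phi,\phi\rangle$, so by (\ref{eq:energy}) the standard flow costs $D^2q(x)$. Thus a clique gives a flow of cost 0.

Conversely, consider a flow of cost at most 0. By the choice of $\Omega$, it has $Q_a=0$ and a parameter $x_a\in S_a$ for every $a$. So it differs from the standard flow of $x$ by a circulation in the grid. A circulation is orthogonal to the vector of potential differences $\phi(v)-\phi(w)$, and adding it cannot decrease the sum of squares. Hence the cost is at least $D^2q(x)$. It follows that $q(x)=0$, and the clique exists.
\end{proof}

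\section{Conclusion}

Combining the two halves of the paper gives the dichotomy.

\begin{theorem}\label{thm:main}
Let $\mathcal H$ be any set of graphs, and let $\Delta\ge3$. Consider the graphs of degree at most $\Delta$ with no induced subdivision of a member of $\mathcal H$. If some member of $\mathcal H$ has a subdivision in $\OO$, then MWIS can be solved for these graphs in polynomial time. Otherwise it cannot, unless FPT${}={}$W[1]. The same holds with ``no $k$-block'', for any $k\ge5$, in place of the degree bound.
\end{theorem}

\begin{proof}
In the first case, apply Theorem~\ref{thm:alg} to that subdivision. In the second case the class contains $\OO$, because $\OO$ is hereditary and consists of subcubic graphs. So Theorem~\ref{thm:hard} applies.
\end{proof}

For example, forbidding all subdivisions of $K_4$ makes the problem easy for bounded degree. Forbidding only those in which every edge is subdivided does not. Theorem~\ref{thm:alg} and Lemma~\ref{lem:apple} also give the following, whose unweighted subcubic case with $\ell=2$ is the main theorem of \cite{HLLM}.

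\begin{corollary}\label{cor:apple}
For all fixed $s,p,\ell$, MWIS can be solved in polynomial time for $(A_{p,\ell},A_{p+1,\ell},\ldots)$-free graphs with no $K_{s,s}$ subgraph.
\end{corollary}

The sparsity assumption in Theorem~\ref{thm:alg} cannot simply be dropped. Building on work of Bonnet and Chang \cite{BC}, Czy\.zewska, Masa\v{r}\'ik, Pilipczuk and Rz\k{a}\.zewski \cite{CMPR} showed that the unweighted problem is NP-hard for graphs that exclude a certain subcubic tree as an induced minor. Such graphs have no induced subdivision of that tree.

Two questions remain open. First, we do not know whether MWIS is NP-hard on $\OO$; our reduction does not exclude a quasi-polynomial algorithm. Second, the classification is incomplete without weights. The unweighted problem is polynomial on the positive side of Theorem~\ref{thm:main}, and by \cite{GJ} it is NP-hard if no member of $\mathcal H$ is planar and subcubic. Our results do not decide the cases in between.

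\end{document}
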